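\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CFL}{\mathit{CFL}}
\newcommand{\HFL}{\widehat{\mathit{HFL}}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\Khr}{\widetilde{\mathit{Kh}}}
\newcommand{\KR}{\mathit{KR}}
\newcommand{\sln}{\mathfrak{sl}(N)}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
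\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{On link homologies of minimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xie and Zhang show that an $n$-component link whose Khovanov homology over $\F_2$ has rank $2^n$ is a forest of unknots, and they leave open the case of other fields. We settle this question, and extend the classification to colored $\sln$ homology for all $N$ and all nontrivial colors. We also prove its Heegaard Floer counterpart: reduced unoriented link Floer homology has rank at least $2^{n-1}$, with equality exactly for forests of unknots. The proof of the latter rests on a one-parameter deformation of the link Floer complex, which removes one component while retaining the Alexander gradings of the others modulo two.
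\end{abstract}

\section{Introduction}

Many homology theories of links come with a lower bound on their rank that depends only on the number of components. For an $n$-component link $L\subset S^3$ and a field $\mathbf k$, the value of the Jones polynomial at $1$ gives
\begin{equation}\label{eq:bound}
\dim \Kh(L;\mathbf k)\geq 2^n.
\end{equation}
Equality holds for the unknot and the Hopf link, and it is preserved by connected sums and split unions. The links obtained in this way are called \emph{forests of unknots}. The name refers to the \emph{linking graph}, which has a vertex for each component and an edge for each pair of components with nonzero linking number.

Batson and Seed asked whether forests of unknots are the only links attaining \eqref{eq:bound} over $\F_2$ \cite[Question 7.2]{bs}. Xie and Zhang answered this in the affirmative \cite{xz}, generalizing the unknot detection theorem of Kronheimer and Mrowka \cite{km}. Their argument uses annular instanton homology to restrict the configurations of disks bounded by the components, and then excludes the remaining family of links by direct calculation. It needs control of the \emph{reduced} homology at every basepoint, which they get from a splitting special to characteristic two. They point out that it is unclear whether equality in \eqref{eq:bound} suffices over any other field.

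On the Heegaard Floer side, the familiar group $\HFL(L)$ has minimal rank only for the unlink \cite{ni}. The closer analogue of Khovanov homology is \emph{unoriented} link Floer homology, which originates in work of Ozsv\'ath, Stipsicz and Szab\'o \cite{oss}. We work with the reduced version studied by Nahm \cite{nahm}, and denote it by $Y(L,K)$. It depends on a choice of component $K\subseteq L$, and it is computed from the full link Floer complex by the substitution
\[
U_K=V_K=0,\qquad U_{K'}=V_{K'}\quad\text{for every other component } K'.
\]
For a knot this is $\HFK$. In general, Nahm constructs a spectral sequence to $Y(L,K)$ from the reduced Khovanov homology of the mirror image over $\F_2$. Thus, minimality of $Y(L,K)$ is a priori a weaker condition than equality in \eqref{eq:bound} over $\F_2$.\\

We classify the links of minimal rank in all of these theories. Let $\KR_N(L;\mathbf a)$ denote the $\sln$ homology over $\C$ of $L$, with the $i$-th component colored by the exterior power $\Lambda^{a_i}\C^N$.

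\begin{theorem*}
Let $L$ be a link with $n$ components. Then $L$ is a forest of unknots as soon as one of the following holds.
\begin{enumerate}
\item $\dim Y(L,K)=2^{n-1}$ for some component $K$.
\item $\dim\Kh(L;\mathbf k)=2^n$ for some field $\mathbf k$.
\item $\dim\KR_N(L;\mathbf a)=\prod_i\binom N{a_i}$ for some $N\geq2$ and some colors $1\leq a_i\leq N-1$.
\end{enumerate}
In each case, the stated dimension is a lower bound for all $n$-component links. Forests of unknots satisfy (1) for every $K$ and (2) for every $\mathbf k$.
\end{theorem*}

\begin{corollary*}
If the Khovanov homology of $L$ over some field, or one of the groups $\KR_N(L;\mathbf a)$ above, is supported in homological degrees of a single parity, then $L$ is a forest of unknots.
\end{corollary*}

Part (2) answers the question of Xie and Zhang. It is a short deduction from their work and the module structure on Lee homology, and part (3) then follows with the help of a theorem of Rose and Wedrich \cite{rw}. Most of the paper is concerned with part (1), which is independent of \cite{xz}. Combined with Nahm's spectral sequence, it also gives a proof of the original theorem over $\F_2$ that uses no gauge theory.

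The main tool for part (1) is a deformation in the spirit of the link splitting spectral sequence of \cite{bs}. The point is that $Y(L,K)$ retains an Alexander grading modulo two for every component, and that the deformation respects all but one of these gradings. For a link of minimal rank, this determines the Poincar\'e polynomial at many choices of signs. The resulting values are incompatible with a cycle in the linking graph, so no links need to be examined individually.

Cheng has recently shown that the reduced Khovanov homology over $\F_2$ of a nontrivial knot is never supported in a single quantum grading modulo four \cite{cheng}. That condition corresponds to a single Alexander parity on the Floer side, whereas minimal rank corresponds to a single Maslov parity. This suggests the following, which we do not resolve.

\begin{question}
If the total Alexander grading has constant parity on $Y(L,K)$, must $L$ be an unknot or a connected sum of Hopf links?
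\end{question}

\noindent\textbf{Structure of this paper.} Section~\ref{sec:floer} recalls the link Floer complex and relates $Y(L,K)$ to $\HFL(L)$. In Section~\ref{sec:remove} we construct the deformation and show that minimal rank passes to sublinks. Section~\ref{sec:class} determines the linking graph and proves part (1) of the theorem. The final Section~\ref{sec:kr} treats Khovanov and Khovanov--Rozansky homologies.

\section{Unoriented link Floer homology}\label{sec:floer}

Until Section~\ref{sec:kr} we work over $\F=\F_2$. Let $L=K_1\cup\dots\cup K_n$ be an oriented link, and write $\ell_{ij}=\lk(K_i,K_j)$. The link Floer complex $\CFL(L)$ is a finitely generated free complex over
\[
R_L=\F[U_1,V_1,\dots,U_n,V_n],
\]
well defined up to homotopy equivalence \cite{os-link,zemke}. It has a Maslov grading $M$ and Alexander gradings $A_1,\dots,A_n$, normalized as in \cite{os-link}. Each $A_i$ takes values in a single coset of $\Z$ in $\frac12\Z$. The differential lowers $M$ by one and preserves every $A_i$. The variable $U_i$ lowers $M$ by two and $A_i$ by one, while $V_i$ preserves $M$ and raises $A_i$ by one. In particular, every variable has degree $-1$ for the grading $\delta=M-\sum_iA_i$.

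Setting all the variables to zero and taking homology gives $\HFL(L)$. We collect the standard properties that we need. The symbol $\doteq$ denotes equality up to a monomial and a fourth root of unity.

\begin{proposition}\label{prop:facts}
\leavevmode
\begin{enumerate}
\item[(a)] \emph{\cite{zemke}} Multiplication by $U_iV_i$ and by $U_jV_j$ are chain homotopic maps on $\CFL(L)$.
\item[(b)] \emph{\cite{os-link}} For $n\geq2$, the graded Euler characteristic of $\HFL(L)$ is $\doteq\Delta_L\cdot\prod_i(t_i-1)$, where $\Delta_L(t_1,\dots,t_n)$ is the Alexander polynomial.
\item[(c)] \emph{\cite{os-link,zemke}} The complex of a connected sum is the tensor product of the two complexes over the ring $\F[U,V]$ associated with the summed component.
\item[(d)] \emph{\cite[Sections 6--8]{os-link}} Let $j\neq1$ and $L'=L\setminus K_j$. Write $C^+=\CFL(L)/(V_j-1)$ with $W=U_j$, and $C^-=\CFL(L)/(U_j-1)$ with $W=V_j$. Both complexes are homotopy equivalent over $R_{L'}[W]$ to the mapping cone of
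\[
\CFL(L')[W]\xrightarrow{\ W+U_1V_1\ }\CFL(L')[W].
\]
On the target copy, the grading $M$ of $C^\pm$ agrees modulo two with that of $\CFL(L')$, and the grading $A_i$ of $C^\pm$ is that of $\CFL(L')$ shifted by $\pm\ell_{ij}/2$, for $i\neq j$.
\item[(e)] \emph{\cite{os-genus,os-norm}} A knot with $\dim\HFK=1$ is the unknot. If $L$ is non-split and $n\geq 2$, then
\[
x+1=2\max\{|a| : \HFL(L)\neq0\text{ in grading }A_1=a\},
\]
where $x$ is the Thurston norm, in the exterior of $L$, of the class of a Seifert surface for $K_1$.
\end{enumerate}
\end{proposition}

In (d), the complex $C^+$ is that of $L'$ with one additional free basepoint. The case of $C^-$ follows by reversing the orientation of $K_j$, which does not change the parity of $M$.

\begin{definition}
Let $C(L)$ be the complex over $\F[X_2,\dots,X_n]$ obtained from $\CFL(L)$ by setting $U_1=V_1=0$ and $U_i=V_i=X_i$ for $i\geq2$. Its homology is the \emph{reduced unoriented link Floer homology} $Y(L,K_1)$. We write $Y(L)$ when the distinguished component is $K_1$.
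\end{definition}

By Proposition~\ref{prop:facts}(a), each $X_i^2$ annihilates $Y(L)$, so this group has finite dimension. It inherits the gradings $\delta$ and $A_1$, the grading $M$ modulo two, and the gradings $A_2,\dots,A_n$ modulo two. We record all of them but $\delta$ in the Poincar\'e polynomial
\[
P_L=\sum \dim Y(L)_{M,A}\cdot u^Mt_1^{A_1}\cdots t_n^{A_n}\ \in\ \Z[u,t_1^{\pm1/2},\dots,t_n^{\pm1/2}]/(u^2-1,\ t_2^2-1,\dots,t_n^2-1).
\]
When we evaluate at $t_i=1$ or $t_i=-1$, we mean $t_i^{1/2}=1$ or $t_i^{1/2}=\sqrt{-1}$, respectively.

\begin{example}\label{ex:hopf}
The complex of the positive Hopf link has generators $a,b,c,d$, with
\[
\partial b=U_1a+V_2d,\qquad \partial c=U_2a+V_1d.
\]
In $C(L)$ this becomes $\partial b=X_2d$ and $\partial c=X_2a$. Hence $Y(L)$ is spanned by $a$ and $d$, and
\[
P_L=(t_1t_2)^{1/2}+(t_1t_2)^{-1/2}.
\]
The complex of the two-component unlink is the cone of $U_1V_1+U_2V_2$, so in that case $Y(L)=\F[X_2]/(X_2^2)$. Both groups have dimension two.
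\end{example}

The following lemma transfers information between $Y(L)$ and $\HFL(L)$.

\begin{lemma}\label{lem:koszul}
Let $n\geq2$.
\begin{enumerate}
\item If $Y(L)$ vanishes in grading $A_1=a$, then so does $\HFL(L)$.
\item Let $\chi_L(t)$ be the value of $P_L$ at $u=-1$, $t_1=t$ and $t_2=\dots=t_n=-1$. Then
\[
\chi_L(t)\doteq(t-1)\,\Delta_L(t,-1,\dots,-1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C_1=C(L)$ and $C_r=C_{r-1}/X_rC_{r-1}$, so that $C_n$ computes $\HFL(L)$. Since $C(L)$ is free, we have short exact sequences
\[
0\longrightarrow C_{r-1}\xrightarrow{\ X_r\ }C_{r-1}\longrightarrow C_r\longrightarrow0
\]
which preserve $A_1$. Their long exact sequences prove the first statement, and show that each $H(C_r)$ has finite dimension.

The variable $X_r$ preserves the parity of $M$ and changes that of $A_r$. Therefore the signed count defining $\chi_L$ doubles when we pass from $H(C_{r-1})$ to $H(C_r)$. By Proposition~\ref{prop:facts}(b), we conclude that
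\[
2^{n-1}\chi_L(t)\doteq 2^{n-1}(t-1)\,\Delta_L(t,-1,\dots,-1).\qedhere
\]
\end{proof}

\section{Removing a component}\label{sec:remove}

The usual way to forget the component $K_j$ is to invert $U_j$ or $V_j$. This is not available in $C(L)$, where both act nilpotently on homology. We get around this by first separating the two variables.

\begin{proposition}\label{prop:remove}
Let $j\neq1$, and put $m_j=\prod_{i\neq j}t_i^{\ell_{ij}/2}$. There is a polynomial $Q$ with non-negative coefficients such that
\begin{equation}\label{eq:remove}
P_L\big|_{t_j=1}=(m_j+m_j^{-1})\,P_{L\setminus K_j}+(1+u)\,Q.
\end{equation}
\end{proposition}

\begin{proof}
Write $L'=L\setminus K_j$. Let $C_s$ be obtained from $\CFL(L)$ by the substitution
\[
U_1=V_1=0,\qquad U_i=V_i=X_i\quad(i\neq1,j),\qquad U_j=X,\qquad V_j=X+s,
\]
where $s$ is a new variable of $\delta$-degree $-1$. This complex keeps the gradings $\delta$ and $A_1$, and the gradings $M$ and $A_i$ modulo two for $i\neq 1,j$. The variables $X$ and $s$ have degree zero for all of these except $\delta$.

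\emph{Step 1: comparing $s=0$ with $s=1$.} By Proposition~\ref{prop:facts}(a), the homology $H(C_s)$ is annihilated by $X(X+s)$ and by the $X_i^2$. It is therefore a finitely generated graded $\F[s]$-module. As such, it is a direct sum of homogeneous modules of the forms $\F[s]$ and $\F[s]/(s^k)$.

Consider the long exact sequences for multiplication by $s$ and by $s-1$ on $C_s$. A free summand contributes one class to each of $H(C_s/s)$ and $H(C_s/(s-1))$, in the same gradings. A torsion summand contributes nothing to $H(C_s/(s-1))$. To $H(C_s/s)$ it contributes two classes, with equal Alexander gradings and opposite Maslov parities. Since $C_s/s=C(L)$, it remains to show that $D=C_s/(s-1)$ has homology with Poincar\'e polynomial $(m_j+m_j^{-1})P_{L'}$.

\emph{Step 2: the homology at $s=1$.} As $X(X+1)$ annihilates $H(D)$, we have
\[
H(D)=H\big(D[(X+1)^{-1}]\big)\oplus H\big(D[X^{-1}]\big).
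\]
In the first summand, $V_j=X+1$ is invertible. After inverting $V_j$ in $\CFL(L)$, we may rescale a homogeneous basis by powers of $V_j$ so that all its elements have the same grading $A_j$. The entries of the differential then lie in $R_{L'}[U_jV_j]$. They are obtained from the entries for $C^+$ by substituting $W=U_jV_j$. This rescaling does not affect the parity of $M$ or the gradings $A_i$ with $i\neq j$.

Proposition~\ref{prop:facts}(d) now shows that $D[(X+1)^{-1}]$ is homotopy equivalent to the cone of multiplication by $X(X+1)$ on
\[
C(L')\otimes\F[X,(X+1)^{-1}].
\]
This map is injective, with cokernel $C(L')$. Hence the first summand is $Y(L')$, with gradings shifted by $m_j$. The same argument, with $U_j$ and $C^-$ in place of $V_j$ and $C^+$, identifies the second summand with $Y(L')$ shifted by $m_j^{-1}$.
\end{proof}

Applying the proposition to $K_n,\dots,K_2$ in turn, we find
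\begin{equation}\label{eq:lower}
\dim Y(L)\geq 2^{n-1}\dim\HFK(K_1)\geq2^{n-1}.
\end{equation}
Call the pair $(L,K_1)$ \emph{minimal} if $\dim Y(L,K_1)=2^{n-1}$.

\begin{corollary}\label{cor:minimal}
Suppose that $(L,K_1)$ is minimal. Then:
\begin{enumerate}
\item $(L',K_1)$ is minimal for every sublink $L'$ containing $K_1$, and $K_1$ is unknotted;
\item $Q=0$ in \eqref{eq:remove}, for every $j\neq 1$;
\item $Y(L)$ is supported in even Maslov grading, and its Poincar\'e polynomial with respect to $A_1$ is
\[
\prod_{j\neq1}\big(t_1^{\ell_{1j}/2}+t_1^{-\ell_{1j}/2}\big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The components may be removed in any order, and every inequality leading to \eqref{eq:lower} must be an equality. This gives the first two statements, by Proposition~\ref{prop:facts}(e). The third follows by iterating \eqref{eq:remove}, since $P=1$ for the unknot.
\end{proof}

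\begin{lemma}\label{lem:base}
If $(L,K_1)$ is minimal, then so is $(L,K_i)$ for every $i$.
\end{lemma}

\begin{proof}
Let $H$ be the homology of the complex obtained from $\CFL(L)$ by setting $U_k=V_k=X_k$ for all $k$, including $k=1$. The squares $X_k^2$ all act in the same way on $H$, so $H$ is finitely generated over each $\F[X_i]$. There are exact sequences
\[
0\longrightarrow\coker(X_i|_H)\longrightarrow Y(L,K_i)\longrightarrow\ker(X_i|_H)\longrightarrow0,
\]
in which the surjection changes the Maslov parity. A torsion summand of the graded $\F[X_1]$-module $H$ would thus give classes of both parities in $Y(L,K_1)$. By Corollary~\ref{cor:minimal}, there is no such summand.

It follows that $X_1^2=X_i^2$ is injective on $H$, and hence so is $X_i$. Therefore
\[
\dim Y(L,K_i)=\dim\coker X_i=\tfrac12\dim\coker X_i^2=\tfrac12\dim\coker X_1^2=\dim Y(L,K_1).\qedhere
\]
\end{proof}

From now on we simply call $L$ \emph{minimal}. By Corollary~\ref{cor:minimal} and Lemma~\ref{lem:base}, all nonempty sublinks of a minimal link are minimal, and all its components are unknots.

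\section{The classification}\label{sec:class}

Here is the main result on the Floer side.

\begin{theorem}\label{thm:floer}
A link is minimal if and only if it is a forest of unknots.
\end{theorem}

We first restrict the linking graph, and then use the Thurston norm to split off a Hopf link.

\subsection{The linking graph}

\begin{lemma}\label{lem:lk}
If $L$ is minimal, then $|\ell_{ij}|\leq1$ for all $i\neq j$.
\end{lemma}

\begin{proof}
We may assume that $L=K_1\cup K_2$ and that $k=|\ell_{12}|$ is nonzero. By Corollary~\ref{cor:minimal}, the two generators of $Y(L)$ lie in gradings $A_1=\pm k/2$, so $\chi_L(t)\doteq t^k\pm1$. Lemma~\ref{lem:koszul} shows that $\chi_L(1)=0$, which fixes the sign. Thus
\[
\Delta_L(t,-1)\doteq\frac{t^k-1}{t-1},\qquad\text{and so}\qquad|\Delta_L(1,-1)|=k.
\]
On the other hand, $K_2$ is unknotted, so the Torres condition \cite{torres} reads
\[
\Delta_L(1,t_2)\doteq 1+t_2+\dots+t_2^{k-1}.
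\]
At $t_2=-1$ the right-hand side is $0$ or $1$. Hence $k=1$.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $L$ be a minimal link with $n\geq3$ components, all of whose proper sublinks are forests of unknots. Then the linking graph of $L$ is not a cycle of length $n$.
\end{lemma}

\begin{proof}
Suppose that it is. All the Poincar\'e polynomials below are independent of $u$, by Corollary~\ref{cor:minimal}.

Fix $j\neq1$. The link $L\setminus K_j$ is a forest of unknots whose linking graph is a path with $n-1$ vertices. Its Alexander polynomial is the product of the factors $t_i-1$ over the $n-3$ interior vertices of the path. Lemma~\ref{lem:koszul} then gives
\[
|P_{L\setminus K_j}(-1,\dots,-1)|=2\cdot2^{n-3}=2^{n-2}.
\]
Exactly two of the numbers $\ell_{ij}$ are nonzero, and they are $\pm1$. Hence $m_j=\pm1$ when $t_i=-1$ for all $i\neq j$. By \eqref{eq:remove} with $Q=0$, the value of $P_L$ at
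\[
t_j=1,\qquad t_i=-1\quad(i\neq j)
\]
has modulus $2^{n-1}$. This value is a sum of $\dim Y(L)=2^{n-1}$ roots of unity, which must therefore all be equal. In other words, $\sum_{i\neq j}A_i$ is constant modulo two on $Y(L)$.

Comparing $j=2$ with $j=3$, we see that $A_2+A_3$ is constant modulo two on $Y(L)$. So the value of $P_L$ at
\begin{equation}\label{eq:point}
t_2=t_3=-1,\qquad t_i=1\quad(i\neq2,3)
\end{equation}
also has modulus $2^{n-1}$.

Now use \eqref{eq:remove} to remove $K_n,\dots,K_4$, again with $Q=0$. This shows that the value of $P_L$ at \eqref{eq:point} is a multiple of
\[
P_{K_1\cup K_2\cup K_3}(1,-1,-1)=\chi_{K_1\cup K_2\cup K_3}(1).
\]
The last number vanishes by Lemma~\ref{lem:koszul}, which is a contradiction.
\end{proof}

\subsection{Splitting off a Hopf link}

\begin{lemma}\label{lem:leaf}
Let $L$ be a non-split minimal link with $n\geq2$, and suppose that $k=\sum_{j\neq1}|\ell_{1j}|$ is at most one. Then $L$ is a connected sum of $L\setminus K_1$ and a Hopf link.
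\end{lemma}

\begin{proof}
By Corollary~\ref{cor:minimal} and Lemma~\ref{lem:koszul}, the group $\HFL(L)$ is supported in gradings $|A_1|\leq k/2$. Proposition~\ref{prop:facts}(e) gives $x+1\leq k$, so $k=1$ and $x=0$. Let $K_j$ be the component with $\ell_{1j}=\pm1$.

Choose a norm-minimizing surface $S$ in the class of a Seifert surface for $K_1$. We may assume that $S$ meets each boundary torus in coherently oriented essential curves. Indeed, capping off inessential curves with disks, and adjacent oppositely oriented curves with annuli, does not increase the norm. Then $\partial S$ consists of one longitude of $K_1$ and one meridian of $K_j$.

A meridian is not null-homologous in the exterior of $L$, so these two curves lie on the same component of $S$. Since $x=0$, that component is an annulus. Filling it in, we obtain a disk bounded by $K_1$ which meets $L\setminus K_1$ transversely in a single point. The boundary of a regular neighborhood of this disk gives the required decomposition.
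\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:floer}]
Every forest of unknots is built from the unknot by successive connected sums with Hopf links and two-component unlinks. These links are minimal by Example~\ref{ex:hopf}. By Lemma~\ref{lem:base}, we may take the distinguished component to be the one along which a sum is formed. Proposition~\ref{prop:facts}(c) then gives $Y(L_1\#L_2)\cong Y(L_1)\otimes Y(L_2)$, so forests of unknots are minimal.

For the converse we induct on $n$. A minimal knot is the unknot. Let $L$ be minimal with $n\geq2$, so that all its proper sublinks are forests of unknots. If $L$ is split we are done, so assume that it is not.

The linking graph of a proper sublink has no cycles. A shortest cycle in the linking graph of $L$ would therefore pass through all $n$ vertices and have no chords, which Lemma~\ref{lem:cycle} rules out. Hence the graph has a vertex of valence at most one, and we label the corresponding component $K_1$. By Lemma~\ref{lem:lk}, the hypothesis of Lemma~\ref{lem:leaf} holds. Thus $L$ is a connected sum of a forest of unknots and a Hopf link.
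\end{proof}

\begin{remark}
Suppose that $\dim\Kh(L;\F_2)=2^n$. The reduced homology then has dimension $2^{n-1}$, by \cite[Corollary 3.2.C]{shu}. Nahm's spectral sequence \cite{nahm} shows that the mirror image of $L$ is minimal. Theorem~\ref{thm:floer} therefore recovers the main theorem of \cite{xz}.
\end{remark}

\section{Khovanov and Khovanov--Rozansky homologies}\label{sec:kr}

\subsection{Arbitrary fields}

We use the following form of the theorem of Xie and Zhang, which they state in the discussion following \cite[Theorem 1.2]{xz}.

\begin{theorem}[\cite{xz}]\label{thm:xz}
Let $L$ be an $n$-component link and $\mathbf k$ a field. If $\dim\Kh(L;\mathbf k)=2^n$ and $\dim\Khr(L,p;\mathbf k)=2^{n-1}$ for every basepoint $p\in L$, then $L$ is a forest of unknots.
\end{theorem}

The second hypothesis turns out to be redundant. To see this, we read off both dimensions from the torsion in Lee homology. The same bookkeeping is used for knots in \cite[Proposition 9.3]{kwz}.

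\begin{theorem}\label{thm:field}
Let $\mathbf k$ be any field. An $n$-component link $L$ satisfies $\dim\Kh(L;\mathbf k)=2^n$ if and only if it is a forest of unknots.
\end{theorem}

\begin{proof}
A forest of unknots has Khovanov homology of dimension $2^n$ over $\F_2$ \cite{xz}. For a general field, note that the Khovanov complex of a Hopf link or an unlink is homotopy equivalent to a free $\mathbf k[X]/(X^2)$-module with zero differential, and that connected sum corresponds to tensor product over this ring. This proves one direction.

Conversely, suppose that $\dim\Kh(L;\mathbf k)=2^n$. By \eqref{eq:bound} and the universal coefficient theorem, $\dim\Kh(L;\Q)=2^n$ as well. Fix any basepoint $p$. Let $C$ be Lee's complex, built from the Frobenius algebra $\Q[X]$ over $\Q[X^2]$. The action at $p$ makes $C$ a graded complex of finitely generated free $\Q[X]$-modules. The quotients $C/X^2$ and $C/X$ compute $\Kh(L;\Q)$ and $\Khr(L,p;\Q)$, respectively. Write
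\[
H(C)\cong\Q[X]^r\oplus\bigoplus_{i=1}^m\Q[X]/(X^{b_i}),\qquad b_i\geq1.
\]
Lee's theorem \cite{lee} says that $C/(X^2-1)$ has homology of dimension $2^n$, so $r=2^{n-1}$. Consequently,
\[
\dim\Kh(L;\Q)=2^n+2\sum_{i=1}^m\min(b_i,2),\qquad\dim\Khr(L,p;\Q)=2^{n-1}+2m.
\]
The first equation forces $m=0$. Since $p$ was arbitrary, the second shows that Theorem~\ref{thm:xz} applies over $\Q$.
\end{proof}

\subsection{Higher rank and colors}

Let $\mathbf a=(a_1,\dots,a_n)$ with $0\leq a_i\leq N$. Each multiset $\Sigma$ of $N$ complex numbers defines a deformation $\KR^\Sigma(L;\mathbf a)$ of $\KR_N(L;\mathbf a)$. We recall its two main properties.

\begin{theorem}[\cite{wu,rw}]\label{thm:rw}
There is a spectral sequence from $\KR_N(L;\mathbf a)$ to $\KR^\Sigma(L;\mathbf a)$ whose differentials have homological degree one. If the distinct elements of $\Sigma$ have multiplicities $N_1,\dots,N_r$, then
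\[
\KR^\Sigma(L;\mathbf a)\cong\bigoplus_{\mathbf b_1+\dots+\mathbf b_r=\mathbf a}\ \bigotimes_{j=1}^r\KR_{N_j}(L;\mathbf b_j),
\]
where the entries of $\mathbf b_j$ range from $0$ to $N_j$.
\end{theorem}

The groups $\KR_1(L;\mathbf b)$ are one-dimensional. Taking $\Sigma$ to have distinct elements, we see that the \emph{excess}
\[
e_N(L;\mathbf a)=\dim\KR_N(L;\mathbf a)-\prod_i\binom N{a_i}
\]
is non-negative. When $N=2$ and all colors equal $1$, the excess is $\dim\Kh(L;\C)-2^n$.

\begin{theorem}\label{thm:kr}
Let $N\geq2$ and $1\leq a_i\leq N-1$ for all $i$. Then
\[
e_N(L;\mathbf a)\geq\big(\dim\Kh(L;\C)-2^n\big)\prod_i\binom{N-2}{a_i-1}.
\]
In particular, if $e_N(L;\mathbf a)=0$, then $L$ is a forest of unknots.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:rw} to a multiset with one element of multiplicity two and $N-2$ simple elements. This gives
\[
\dim\KR_N(L;\mathbf a)\geq\sum_{\mathbf b\in\{0,1,2\}^n}\dim\KR_2(L;\mathbf b)\prod_i\binom{N-2}{a_i-b_i}.
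\]
Subtracting the Vandermonde identity
\[
\prod_i\binom N{a_i}=\sum_{\mathbf b\in\{0,1,2\}^n}\ \prod_i\binom2{b_i}\binom{N-2}{a_i-b_i},
\]
we obtain
\[
e_N(L;\mathbf a)\geq\sum_{\mathbf b}e_2(L;\mathbf b)\prod_i\binom{N-2}{a_i-b_i}.
\]
Every term is non-negative, and the term with $\mathbf b=(1,\dots,1)$ is the claimed bound. Its binomial factor is positive, so the last assertion follows from Theorem~\ref{thm:field}.
\end{proof}

Theorems~\ref{thm:floer}, \ref{thm:field} and \ref{thm:kr} together prove the theorem in the introduction. We finish with its corollary.

\begin{corollary}
Suppose that $\Kh(L;\mathbf k)$ for some field $\mathbf k$, or $\KR_N(L;\mathbf a)$ for some $N\geq2$ and colors $1\leq a_i\leq N-1$, is supported in homological degrees of a single parity. Then $L$ is a forest of unknots.
\end{corollary}

\begin{proof}
In the first case, the dimension equals the absolute value of the Euler characteristic, which is $2^n$. In the second, the spectral sequence of Theorem~\ref{thm:rw} has no nonzero differentials. Taking $\Sigma$ with distinct elements, we get $e_N(L;\mathbf a)=0$. Now apply Theorem~\ref{thm:field} or Theorem~\ref{thm:kr}.
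\end{proof}

\end{document}
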